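\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{prob}{Volume Stability Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{const}[thm]{Construction}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[On the epsilon multiplicity]{On the generic constancy of the epsilon multiplicity}
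\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension at least $3$ we construct an isolated Cohen--Macaulay singularity whose miniversal base is smooth, and such that the epsilon multiplicity of the Jacobian module is constant on no dense Zariski open subset of this base. Thus the volume stability hypothesis of equisingularity theory is not always satisfied. Generic constancy fails also for ideals in three variables.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the variation of the epsilon multiplicity in a family of modules. This invariant, due to Ulrich and Validashti \cite{UV11}, extends the Hilbert--Samuel and Buchsbaum--Rim multiplicities to submodules of infinite colength in a free module. The Jacobian module $J(X)$ of an isolated singularity is typically of this kind when $X$ is not a complete intersection, and Kleiman, Ulrich and Validashti recognised that $\eps(J(X))$ is relevant to equisingularity; see the introduction of \cite{Ran21}.

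Numerical criteria for Whitney equisingularity go back to Teissier \cite{Tei73} for hypersurfaces. They were extended to complete intersections by Gaffney and Kleiman \cite{GK99} and to determinantal singularities by Gaffney and Rangachev \cite{GR15}.

For an arbitrary isolated singularity, Rangachev \cite{Ran21} proved a criterion in which each member of a family is compared with the generic member of a component $W$ of the miniversal base. The criterion is conditional on a property of $W$ called \emph{volume stability}. As explained in \cite[\S1]{Ran21}, this asks the epsilon multiplicity of the Jacobian module of the fibres to be generically constant, and we use the term in this sense. One is led to the following.

\begin{prob}
Let $X$ be an isolated singularity and let $\mathcal X\to W$ be the restriction of its miniversal deformation to an irreducible component of the base. Is $w\mapsto\eps(J(X_w))$ constant on a dense Zariski open subset of $W$?
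\end{prob}

The answer is positive when the generic fibre has deficient conormal singularities, since then the invariant vanishes. By \cite{Ran21}, such deformations exist for smoothable singularities of dimension at least $2$, for Cohen--Macaulay singularities of codimension $2$ and for Gorenstein singularities of codimension $3$. Multiplicities which are read from a Hilbert polynomial are generically constant by generic flatness, and \cite{CPU24} contains finer results on them. For volumes of divisors there is an upper semicontinuity theorem \cite{Jia25}. To our knowledge, no singularity was known for which volume stability fails.

Our main result is a negative answer.

\begin{thmA}\label{thm:A}
For every $d\geq3$ there is a normal Cohen--Macaulay isolated singularity $X$ of dimension $d$ with the following properties. The base $(W,0)$ of its miniversal deformation is smooth, every fibre $X_w$ has one singular point, and there is a real number $\eps_0$ such that, in every small connected neighbourhood of $0$,
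\begin{enumerate}
\item the set of $w$ with $\eps(J(X_w))=\eps_0$ is dense;
\item the set of $w$ with $\eps(J(X_w))>\eps_0$ lies in no proper analytic subset.
\end{enumerate}
The same is true for the Jacobian modules $J(X_w,f_w)$, where $f_w$ is a function with general linear part at the singular point.
\end{thmA}

Since $W$ is irreducible, there is no other component to which one could pass. The theorem concerns the hypothesis of Rangachev's criterion and does not contradict its conclusion.

Two features of the problem restrict the search for an example: the module is imposed by the singularity, and the family has to contain all of its deformations. For the corresponding question about arbitrary ideals there is a short explicit example.

\begin{thmA}\label{thm:B}
Let $C\subseteq\PP^2$ be a smooth cubic with a flex as origin, and let $p_2,\dots,p_{10}\in C$ be linearly independent over $\Z$. Let $p_1=s$ vary in $C\setminus\{p_2,\dots,p_{10}\}$, let $\pp_i\subseteq\C[x,y,z]$ be the ideal of $p_i$, and set
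$$I_s=\pp_1\pp_2\pp_3\,(\pp_4\cdots\pp_{10})^2 .$$
Then the epsilon multiplicity of $I_s$ at the origin takes infinitely many values.
\end{thmA}

A similar behaviour was found by Monsky \cite{Mon98} for the Hilbert--Kunz multiplicity in characteristic $2$.

Both proofs rest on a phenomenon discovered by Lesieutre \cite{Les14}: on the blow-up $S$ of $\PP^2$ at ten points, an irrational class $P$ can be nef for very general points and fail to be nef along countably many hypersurfaces. The link between epsilon multiplicities and volumes of divisors comes from \cite{CHST05, Ful13}, see also \cite{DRT23}.

For Theorem \ref{thm:A} we need infinitely many of these hypersurfaces to pass through a single surface $S_0$. We choose $S_0$ so that it contains two $(-2)$-curves meeting at three points, and we flop them in turn. The union of the two curves is ample, because the holonomy along a circuit of its dual graph prevents any curve from being disjoint from it. The singularity is a cone over a branched cover of $S_0\times\PP^{d-3}$. The equations of the cover give two line subbundles of the normal bundle. Neither of them has sections with a pole at the vertex, so the singularity has no deformations of negative weight. Powers of their product do have such sections, and the largest order of a pole detects whether $P$ is nef. Covers and cones are standard means of prescribing a deformation space, see \cite{Vak06}.

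\medskip

Section \ref{Prel} expresses the epsilon multiplicity in terms of poles and collects the other tools. The surfaces are studied in section \ref{Surf}. In section \ref{Sing} we construct the singularities and prove that their family is versal, and in section \ref{Norm} we describe their normal bundles. Theorems \ref{thm:A} and \ref{thm:B} are proved in section \ref{Main}.

\section{Preliminary results}\label{Prel}

The ground field is $\C$, and our reference for positivity is \cite{Laz04}. Line bundles are written additively and keep their name after pullback. Projective bundles parametrise quotients. A $(-2)$-curve is a smooth rational curve of self-intersection $-2$.

\subsection{The epsilon multiplicity}

Let $(X,0)\subseteq\C^N$ be a normal isolated singularity of dimension $d\geq2$, with local ring $(\OO,\mm)$ and punctured spectrum $X^\circ$.

\begin{dfn}[\cite{UV11}]
Let $M$ be a submodule of rank $e$ of a free module $F$ of finite rank. Let $M^n$ be the image of $\Sym^nM$ in $F^n=\Sym^nF$ and set $r=d+e-1$. Then
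$$\eps(M)=\limsup_{n\to\infty}\frac{r!}{n^r}\dim_\C H^0_\mm(F^n/M^n).$$
\end{dfn}

If $g_1,\dots,g_p$ generate the ideal of $X$, the \emph{Jacobian module} $J(X)\subseteq\OO^p$ is generated by the $N$ columns of their Jacobian matrix. On $X^\circ$ it is a subbundle, and as a quotient of $\OO^N$ it is the normal bundle. The module $J(X,f)\subseteq\OO^{p+1}$ is defined in the same way from $g_1,\dots,g_p,f$. The lengths above do not change if we replace an algebraic local ring by the analytic one.

We call $X$ \emph{ordinary} if the exceptional divisor $V\subseteq\PP^{N-1}$ of the blow-up $\widetilde X\to\operatorname{Spec}\OO$ of $\mm$ is smooth. Then $\widetilde X$ is regular, and $V$ is irreducible because $X$ is normal.

\begin{nt}\label{nt:delta}
Let $X$ be ordinary and let $\EE$ be a vector bundle on $\widetilde X$. For $j\geq0$ we set
\begin{align*}
\delta(n,j)&=\dim H^0\big(\widetilde X,(\Sym^n\EE)(jV)\big)\big/H^0\big(\widetilde X,\Sym^n\EE\big),\\
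\eta(n,j)&=h^0\big(jV,(\Sym^n\EE)(jV)|_{jV}\big),
\end{align*}
and $\delta(n,\infty)=\sup_j\delta(n,j)$. Thus $\delta(n,j)-\delta(n,j-1)$ is the dimension of the space of restrictions to $V$ of the sections of $(\Sym^n\EE)(jV)$.
\end{nt}

\begin{lem}\label{lem:poles}
Let $X$ be ordinary and let $\EE$ be a quotient bundle of $\OO_{\widetilde X}^N$ of rank $e\geq1$. Let $M\subseteq F$ be generated by $N$ elements. Assume that on $X^\circ$ the module $M$ is a subbundle of $F$ which coincides with $\EE$ as a quotient of $\OO^N$. Then:
\begin{enumerate}
\item $\dim H^0_\mm(F^n/M^n)=\delta(n,\infty)+O(n^{r-1})$.
\item $\delta(n,j)=\eta(n,j)+O(n^{r-1})$, uniformly in $j$.
\item Let $\tau>0$. Assume that for some $n_0>0$ and $j_0>\tau n_0$ the bundle $(\Sym^{n_0}\EE)(j_0V)$ has a section $\sigma$ with $\sigma|_V\neq0$. Then there is $c>0$ such that
$$\delta(n,\infty)-\delta(n,\lfloor\tau n\rfloor)\geq cn^r\quad\text{for all }n\gg0.$$
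\end{enumerate}
\end{lem}

\begin{proof}
By normality $H^0(X^\circ,F^n)=F^n$, so
$$H^0_\mm(F^n/M^n)=H^0(X^\circ,\Sym^n\EE)/M^n.$$
Consider the proper morphism $\psi\colon\PP(\EE)\to\PP^{N-1}_\OO$ and its image $C'$. By Serre vanishing, for $n\gg0$ we have $M^n=H^0(C',\OO(n))$ and
\begin{align*}
H^0(\widetilde X,\Sym^n\EE)/M^n&=H^0\big((\psi_*\OO/\OO_{C'})(n)\big),\\
H^1(\widetilde X,\Sym^n\EE)&=H^0\big((R^1\psi_*\OO)(n)\big).
\end{align*}
Over $X^\circ$ the map $\psi$ is a closed immersion. Hence the two sheaves on the right are supported on the image of $E=\PP(\EE|_V)$, which has dimension at most $r-1$, and both spaces have dimension $O(n^{r-1})$. The first estimate gives (1). The second gives (2), since $0\leq\eta(n,j)-\delta(n,j)\leq h^1(\widetilde X,\Sym^n\EE)$.

For (3), notice that $E$ is an irreducible subvariety of $\PP^{N-1}\times\PP^{N-1}$ of dimension $r-1$. A form of bidegree $(b,b')$ defines a section of $(\Sym^{b'}\EE)(-bV)$. If $b,b'\geq\mu$, the restrictions of these forms to $E$ span a space of dimension at least $\binom{\mu+r-1}{r-1}$, as one sees from the Segre embedding. Choose $0<\theta<1$ with $(1-\theta)j_0/n_0-2\theta>\tau$, and set
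$$a=\lfloor(1-\theta)n/n_0\rfloor,\qquad b'=n-an_0\geq\theta n.$$
For $n\gg0$ and every integer $b\in[\theta n,2\theta n]$, the integer $j=aj_0-b$ exceeds $\tau n$. Multiplication by $\sigma^a$ is injective on the sections of a line bundle on $E$. Therefore $\delta(n,j)-\delta(n,j-1)\geq(\theta n)^{r-1}/(r-1)!$, and we conclude by summing over $b$.
\end{proof}

\subsection{Sufficiently ample line bundles}

Let $D$ be a very ample line bundle on a smooth projective variety $Y$. For $\nu=1,2$ we denote by $\KK_\nu(D)\subseteq H^0(D)\otimes\OO_Y$ the subbundle whose fibre at $p$ consists of the sections vanishing to order at least $\nu$ at $p$.

\begin{lem}\label{lem:kernel}
Let $\mathcal Y\to U$ be a smooth projective morphism to an affine variety and let $A_0$ be ample on $\mathcal Y$. There is a very ample multiple $B$ of $A_0$ with the following property. For every ample $D$ and all $m\gg0$, on every fibre the bundle $mD$ is very ample and $\KK_\nu(mD)\otimes B$ is globally generated for $\nu=1,2$.
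\end{lem}

\begin{proof}
Let $\mathcal I$ be the ideal of the diagonal of $\mathcal Y\times_U\mathcal Y$ and let $q_1,q_2$ be the projections. Choose $B$ such that there are surjections $\OO^{\oplus n}\to\mathcal I^\nu\otimes(B\boxtimes B)$. Twist them by $q_2^*(mD-B)$ and apply $q_{1*}$. For $m\gg0$ the resulting maps are surjective by Serre vanishing. Their source is pulled back from $U$, hence globally generated. For $m\gg0$ the bundle $mD$ is very ample and has no higher cohomology on the fibres. Then $q_{1*}(\mathcal I^\nu\otimes q_2^*(mD))$ is the kernel of a surjection of vector bundles compatible with base change, and it restricts to $\KK_\nu(mD)$ on each fibre.
\end{proof}

\begin{lem}\label{lem:fujita}
Let $Y$ be smooth projective of dimension at least $2$ and let $A_0$ be ample. For $m\gg0$ and all $D,D'$ such that $D-mA_0$ and $D'-mA_0$ are nef, we have $H^1(Y,\Theta_Y(\pm D))=0$, and $H^0(D)\otimes H^0(D')\to H^0(D+D')$ is surjective. Here $\Theta_Y$ is the tangent bundle.
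\end{lem}

\begin{proof}
Apply Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz04} to $\Theta_Y$, to $\Omega_Y\otimes\omega_Y$ and to the ideal of the diagonal of $Y\times Y$, and use Serre duality.
\end{proof}

\subsection{Elementary modifications}

The next statement describes the flop of a $(-2)$-curve; see \cite[\S7]{BR75} and \cite[\S5]{Rei83}. The construction is local around the curve: one contracts it to a singularity $xy=z^2-t^{2k}$ and takes the other small resolution.

\begin{pro}\label{pro:flop}
Let $\mathcal S\to\Delta$ be a smooth proper family of surfaces over a disc. Let $\Gamma\subseteq S_0$ be a $(-2)$-curve whose class is not effective on $S_t$ for $t\neq0$. Then there are a smooth proper family $\mathcal S'\to\Delta$, isomorphic to $\mathcal S$ over $\Delta\setminus\{0\}$, and an isomorphism $S'_0\cong S_0$, such that the two specialisation maps $H^2(S_t,\Z)\to H^2(S_0,\Z)$ differ by the reflection $r_\Gamma(\xi)=\xi+(\xi\cdot\Gamma)\Gamma$.
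\end{pro}

\section{Nef classes on blow-ups of the plane at ten points}\label{Surf}

The aim of this section is a local form of Lesieutre's example, Proposition \ref{pro:walls}.

Let $u=(p_1,\dots,p_{10})$ be distinct points of $\PP^2$ and let $S_u$ be their blow-up. We write $H,E_1,\dots,E_{10}$ for the usual basis of $\Pic S_u$ and $K$ for the canonical class, so that $K^2=-1$. We begin with a classical lemma.

\begin{lem}\label{lem:cubic}
Assume that the $p_i$ lie on a smooth cubic $C$ with a flex as origin. Define $\rho\colon K^\perp\to C$ by $\rho(dH-\sum m_iE_i)=\sum m_ip_i$.
\begin{enumerate}
\item The class of every $(-2)$-curve belongs to $\ker\rho$.
\item A real class $\xi$ with $\xi\cdot K=0$, $\xi^2\geq0$ and $\xi\cdot H>0$ is nef if and only if it is non-negative on all $(-2)$-curves.
\item Every $\gamma\in\ker\rho$ with $\gamma^2=-2$ and $\gamma\cdot H>0$ is effective.
\end{enumerate}
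\end{lem}

\begin{proof}
We identify $C$ with its strict transform, a member of $|-K|$. A $(-2)$-curve is disjoint from $C$, which gives (1).

By the Hodge index theorem, $\xi$ is non-negative on every class with non-negative square and positive degree on $H$. By adjunction, a negative curve other than $C$ is a $(-1)$-curve or a $(-2)$-curve. We have $\xi\cdot C=0$. If $\Gamma$ is a $(-1)$-curve, then $(\Gamma-K)^2=0$, so $\xi\cdot\Gamma=\xi\cdot(\Gamma-K)\geq0$. This proves (2).

In (3) we have $\chi(\gamma)=0$ and $h^2(\gamma)=h^2(\gamma+K)=0$. The exact sequence $0\to\OO(\gamma+K)\to\OO(\gamma)\to\OO_C\to0$ then gives $h^0(\gamma)=h^1(\gamma)\geq h^1(\OO_C)=1$.
\end{proof}

\begin{nt}\label{nt:roots}
We set $\lambda=(3+\sqrt5)/2$ and
\begin{gather*}
\alpha=3H-2E_1-\sum_{i=3}^8E_i-E_9,\qquad \beta=3H-2E_2-\sum_{i=3}^8E_i-E_{10},\\
P=\alpha+\lambda\beta,\qquad Q=\lambda\alpha+\beta .
\end{gather*}
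These classes are orthogonal to $K$. They satisfy $\alpha^2=\beta^2=-2$, $\alpha\cdot\beta=3$, $P^2=Q^2=0$ and
\begin{equation}\label{eq:P}
P\cdot(a\alpha+b\beta)=\sqrt5\,(\lambda a-b),\qquad Q\cdot(a\alpha+b\beta)=\sqrt5\,(\lambda b-a).
\end{equation}
Let $c_0=0$, $c_1=1$ and $c_{i+1}=3c_i-c_{i-1}$, so that $c_{i+1}-\lambda c_i=\lambda^{-i}$. For $i\geq0$ we put
$$\alpha_i=c_{i+1}\alpha+c_i\beta,\qquad\beta_i=c_i\alpha+c_{i+1}\beta .$$
Then $r_\alpha(\beta_i)=\alpha_{i+1}$ and $r_\beta(\alpha_i)=\beta_{i+1}$. In particular all these classes have square $-2$. Moreover
\begin{equation}\label{eq:neg}
P\cdot\beta_i=Q\cdot\alpha_i=-\sqrt5\,\lambda^{-i}<0 .
\end{equation}
\end{nt}

Let $U_0\subseteq(\PP^2)^{10}$ be the open set of configurations of distinct points such that the blow-up $S'$ at $p_1,\dots,p_8$ is a del Pezzo surface. On $S'$ the classes $\alpha+E_9$ and $\beta+E_{10}$ are represented by $(-1)$-curves $\Gamma_\alpha$ and $\Gamma_\beta$, and $\Gamma_\alpha+\Gamma_\beta=-2K_{S'}$. Hence $\alpha$ is effective exactly on the irreducible hypersurface $\Sigma_\alpha=\{p_9\in\Gamma_\alpha\}$ of $U_0$, and $\beta$ exactly on $\Sigma_\beta=\{p_{10}\in\Gamma_\beta\}$.

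\begin{lem}\label{lem:nef}
The class $P$ is nef on $S_u$ for very general $u\in\Sigma_\alpha$ and for very general $u\in U_0$. The same holds for $Q$, with $\Sigma_\beta$ in place of $\Sigma_\alpha$.
\end{lem}

\begin{proof}
The locus where a class is not nef is a countable union of closed subsets. So it is enough to find one $u\in\Sigma_\alpha$ for which $P$ is nef. On a smooth cubic, choose the points $p_i$ with $i\neq9$ linearly independent over $\Z$, and set $p_9=-(2p_1+p_3+\dots+p_8)$. The first eight points are in general position, and $\ker\rho=\Z\alpha$. By Lemma \ref{lem:cubic} we have $u\in\Sigma_\alpha$, and $P$ is nef because $P\cdot\alpha>0$. The case of $Q$ is symmetric.
\end{proof}

\begin{lem}\label{lem:ample}
There is $u_0\in\Sigma_\alpha\cap\Sigma_\beta$ such that, on $S_0=S_{u_0}$, the classes $\alpha$ and $\beta$ are represented by $(-2)$-curves, and $a\alpha+b\beta$ is ample whenever $a,b>0$ and $2/3<b/a<3/2$.
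\end{lem}

\begin{proof}
Take two irreducible nodal cubics meeting transversally, and blow up their nodes and six of their common points. We get two $(-1)$-curves meeting transversally at three points. Since $(-1)$-curves persist under small deformations, we can fix $p_1,\dots,p_8$ in general position such that $\Gamma_\alpha$ and $\Gamma_\beta$ meet in this way. Let $(p_9,p_{10})\in\Gamma_\alpha\times\Gamma_\beta$ be very general. The strict transforms $C_\alpha,C_\beta$ are $(-2)$-curves of classes $\alpha,\beta$.

We claim that every irreducible curve meets $C_\alpha\cup C_\beta$. Assume that one does not, and write its class as $\xi-mE_9-m'E_{10}$ with $\xi\in\Pic S'$. Then $\xi$ is the class of a curve on $S'$, and the line bundle
$$\OO_{\Gamma_\alpha\cup\Gamma_\beta}(\xi)(-mp_9-m'p_{10})$$
is trivial. A line bundle which is trivial on each component has a holonomy in $\C^*$ along every circuit of the dual graph. It is obtained by matching trivialisations at the successive nodes, and it equals $1$ for the trivial bundle; see \cite[\S7]{Flo21} for a general treatment. Choose coordinates $z$ on $\Gamma_\alpha$ and $z'$ on $\Gamma_\beta$ in which two of the nodes are $0$ and $\infty$. Along the circuit through these nodes, suitably oriented, the holonomy is $c\,z(p_9)^mz'(p_{10})^{-m'}$, where $c$ depends only on $\xi$. There are countably many classes and the points are very general, so $m=m'=0$. Then $\xi\cdot(\Gamma_\alpha+\Gamma_\beta)=0$, which contradicts the ampleness of $-2K_{S'}$.

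The class $a\alpha+b\beta$ has degrees $3b-2a>0$ on $C_\alpha$ and $3a-2b>0$ on $C_\beta$, so its square is positive. By the claim it is positive on all other curves, and Nakai's criterion applies.
\end{proof}

We fix $u_0$ from now on. The Kodaira--Spencer map $T_{u_0}U_0\to H^1(S_0,\Theta_{S_0})$ is surjective, because $H^1(\PP^2,\Theta_{\PP^2})=0$. By \cite{KS58}, every small deformation of $S_0$ is therefore induced by a map to $(U_0,u_0)$.

\begin{pro}\label{pro:walls}
There are pairwise distinct irreducible hypersurfaces $\Sigma_i\subseteq U_0$, for $i\geq0$, which contain $u_0$ and such that $\beta_i$ is effective on $S_u$ for all $u\in\Sigma_i$.
\end{pro}

\begin{proof}
We call a \emph{wall} for a class $\gamma$ an irreducible hypersurface of $U_0$ through $u_0$ at whose general point $\gamma$ is the class of a $(-2)$-curve. By semicontinuity, $\gamma$ is effective at every point of a wall.

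\medskip

\emph{Step 1.} Let $\gamma$ be one of the $\alpha_i,\beta_i$, and let $\Sigma^\circ\subseteq U_0$ be the set where $\gamma$ is the class of a $(-2)$-curve. We show that $\gamma$ has a wall if $u_0$ lies in the closure of $\Sigma^\circ$.

We have $\chi(\gamma)=h^2(\gamma)=0$ on every $S_u$. So the locus $\Sigma$ where $\gamma$ is effective is locally the zero set of a determinant. By Lemma \ref{lem:nef} and \eqref{eq:neg} we have $\Sigma\neq U_0$, hence $\Sigma$ has pure codimension $1$. At a point of $\Sigma^\circ$ the system $|\gamma|$ consists of one smooth curve. As the relative Hilbert scheme is proper and smoothness is an open condition, $\Sigma^\circ$ is open in $\Sigma$. Thus its closure is a union of components of $\Sigma$, and a component of this closure through $u_0$ is a wall.

\medskip

\emph{Step 2.} We prove by induction that all $\alpha_i$ and $\beta_i$ have walls. For $i=0$ we take $\Sigma_\alpha$ and $\Sigma_\beta$.

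Let $\Sigma_i$ be a wall for $\beta_i$. By \eqref{eq:neg} the class $P$ is nef at no point of $\Sigma_i$, so $\Sigma_i\neq\Sigma_\alpha$ by Lemma \ref{lem:nef}. Choose a holomorphic map $(\Delta,0)\to(\Sigma_i,u_0)$ which sends $\Delta\setminus\{0\}$ to points outside $\Sigma_\alpha$ where $\beta_i$ is the class of a $(-2)$-curve. We apply Proposition \ref{pro:flop} to the induced family and to $C_\alpha$. The new family is a deformation of $S_0$, so near $0$ it is induced by a map $g\colon(\Delta,0)\to(U_0,u_0)$. For $t\neq0$ the surface $S_{g(t)}$ contains a $(-2)$-curve of class $r_\alpha(\beta_i)=\alpha_{i+1}$. By Step 1 the class $\alpha_{i+1}$ has a wall. In the same way, using $Q$ and $C_\beta$, a wall for $\alpha_i$ gives one for $\beta_{i+1}$.

\medskip

\emph{Step 3.} By \eqref{eq:P} we have $\beta_i=x_iP-y_iQ$ with $x_i,y_i>0$, and $P\cdot Q>0$. Hence $\beta_i\cdot\beta_j<0$ for all $i,j$. For $i\neq j$ these two classes cannot be represented by irreducible curves on the same surface, so their walls are distinct.
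\end{proof}

\section{A versal family of singularities}\label{Sing}

Fix $d\geq3$ and set $Y_u=S_u\times\PP^{d-3}$ and $Y_0=Y_{u_0}$. Let $h$ be the hyperplane class of the second factor, with $h=0$ if $d=3$. If $D$ is a class on $Y_u$ and $\xi$ is a class on $S_u$, we write $D\cdot\xi$ for the intersection number on $S_u\times\{\mathrm{pt}\}$. It is non-negative when $D$ is effective and $\xi$ is nef.

\subsection{The line bundles}\label{sub:bundles}

We start from the classes
$$A_0=\alpha+\beta+h,\qquad G_0=3\alpha+4\beta+4h,\qquad R_0=15(E_3-E_4).$$
By Lemma \ref{lem:ample} the class $A_0$ is ample on $Y_0$. Fix an integer $k>1$ and an affine neighbourhood $U\subseteq U_0$ of $u_0$ such that $A_0$ and the classes
$$(k-1)A_0+3a(G_0+R_0)+2b(G_0-R_0),\qquad a,b\in\Z,\quad |a|,|b|\leq3,$$
are ample over $U$. Let $B$ be given by Lemma \ref{lem:kernel}. For a positive integer $m$ we put
\begin{gather*}
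A=6mkA_0,\qquad G=6mG_0,\qquad R=6mR_0,\\
M_1=\tfrac12(A+G+R),\qquad M_2=\tfrac13(A+G-R).
\end{gather*}
For $j\in\Z$ and $|a|,|b|\leq3$ we consider the class $D=D(j,a,b)=jA-aM_1-bM_2$, and we call $6j-3a-2b$ its \emph{weight}. By the choice of $k$, the class $D-mA_0$ is ample if the weight is positive, and $-D-mA_0$ is ample if it is negative.

We now fix $m$ so large that the following hold.
\begin{enumerate}
\item[(a)] $mA_0-K_{Y_u}$ is ample for all $u\in U$, and $B\cdot P\leq G\cdot P$.
\item[(b)] The conclusions of Lemma \ref{lem:fujita} hold on $Y_0$.
\item[(c)] The conclusions of Lemma \ref{lem:kernel} hold for $A$, $A-M_1$ and $A-M_2$, and the bundles $2M_1$ and $3M_2$ are very ample on $Y_0$.
\end{enumerate}
This is possible because $G_0\cdot P>0$, and because each bundle in (c) is $m$ times a fixed ample class. By Kodaira vanishing, on every $Y_u$ a class of positive weight has only $H^0$, and a class of negative weight has only $H^{d-1}$.

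The classes $H-E_3$ and $H-E_4$ are nef, and
$$(G_0+R_0)\cdot(H-E_4)=(G_0-R_0)\cdot(H-E_3)=21-7-15<0.$$
Since $R_0$ is orthogonal to $\alpha$ and $\beta$, we obtain
\begin{equation}\label{eq:GR}
H^0(Y_u,G\pm R)=0\qquad\text{and}\qquad R\cdot P=0 .
\end{equation}

Finally we set $I=\{(a,b)\mid 0\leq a\leq1,\ 0\leq b\leq2\}$. On $I$ the function $3a+2b$ takes the values $0,2,4,3,5,7$, which are distinct modulo $6$.

\subsection{The singularities}

\begin{const}\label{const}
Let $Z_u$ be the total space of $M_1\oplus M_2$ over $Y_u$, and let $\widetilde Z_u$ be the total space of $-A$ over $Z_u$. They carry tautological sections $y_i$ of $M_i$ and $z$ of $-A$. Fix $\ell\geq0$ and consider on $\widetilde Z_u$ the sections
\begin{align*}
F_1&=y_1^2+f_0+f_1y_2+f_2y_2^2&&\text{of }2M_1,\\
F_2&=y_2^3+g_0+g_1y_2+g_2y_1+g_3y_1y_2&&\text{of }3M_2,
\end{align*}
where the $f_i$ and $g_i$ are polynomials in $z$ of degree at most $\ell$. The coefficient of $z^jy_1^ay_2^b$ is a section of $D(j,a-2,b)$ in $F_1$, and of $D(j,a,b-3)$ in $F_2$. For the non-leading monomials these classes have positive weight. So the triples $t=(u,F_1,F_2)$ form a vector bundle $T\to U$. We define
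$$\widetilde X_t=\{F_1=F_2=0\},\qquad V_t=\widetilde X_t\cap\{z=0\},\qquad X_t=\operatorname{Spec}H^0(\widetilde X_t,\OO).$$
The base point is $o=(u_0,\,y_1^2+f,\,y_2^3+g)$, where $f$ and $g$ are sections on $Y_0$ whose zero divisors are smooth and transversal.
\end{const}

Give $y_1$ and $y_2$ the degrees $3$ and $2$. The leading monomials of $F_1$ and $F_2$ are then $y_1^2$ and $y_2^3$. Hence $\widetilde X_t$ is finite and flat of degree $6$ over the total space of $-A$ on $Y_u$, and
\begin{equation}\label{eq:ring}
H^0(\widetilde X_t,\OO)=\bigoplus_{j\geq0}\ \bigoplus_{(a,b)\in I}H^0\big(Y_u,D(j,a,b)\big)\,z^jy_1^ay_2^b .
\end{equation}
Thus $\widetilde X_t\to X_t$ is the Stein factorisation of the proper map from $\widetilde X_t$ to the cone over $(Y_u,A)$. It is an isomorphism outside $V_t$. It contracts $V_t$ to a single point $x_t$, because $H^0(V_t,\OO)=\C$. Each summand of \eqref{eq:ring} is the fibre of a vector bundle on $T$ whose formation commutes with base change, so the $X_t$ form a flat family $\mathcal X\to T$.

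We set
$$\Lambda=\bigoplus_{(a,b)\in I}H^0\big(Y_u,D(1,a,b)\big)\,y_1^ay_2^b\subseteq H^0(Z_u,A),\qquad N=\dim\Lambda .$$
The summand with $(a,b)=(1,2)$ is zero. Since $A$, $A-M_1$ and $A-M_2$ are very ample, $\Lambda$ defines a locally closed embedding $Z_u\subseteq\PP^{N-1}$.

\begin{lem}\label{lem:ordinary}
After replacing $T$ by a Zariski neighbourhood of $o$, the functions in $z\Lambda$ embed every germ $(X_t,x_t)$ in $(\C^N,0)$. This germ is an ordinary singularity, with blow-up $\widetilde X_t$ and exceptional divisor $V_t$. The singularity $X_o$ is Cohen--Macaulay.
\end{lem}

\begin{proof}
The variety $V_o$ is smooth, so we may assume that all $V_t$ are smooth. Then $\widetilde X_t$ is smooth along $V_t$, and $(X_t,x_t)$ is normal and smooth outside $x_t$.

For $t=o$ the ring \eqref{eq:ring} is the section ring of $(V_o,A)$, and it is generated in degree $1$. Indeed, let $j\geq2$ and $(a,b)\in I$. We write
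$$D(j,a,b)=A+D(j-1,a,b)\ \text{ if }(j,a,b)\neq(2,1,2),\qquad D(2,1,2)=D(1,1,0)+D(1,0,2).$$
All the classes on the right have positive weight, so the multiplication maps are surjective by (b). Therefore $X_o\to\C^N$ is a closed embedding. Being unramified is an open condition, so $z\Lambda$ generates the maximal ideal of $x_t$ for $t$ near $o$.

The functions in $z\Lambda$ generate the ideal of $V_t$, and $\Lambda$ embeds $V_t$ in $\PP^{N-1}$. Hence $\widetilde X_t\to X_t\times\PP^{N-1}$ is a closed embedding over a neighbourhood of $x_t$, and its image is the blow-up.

Finally, $H^i(V_o,jA)=\bigoplus_IH^i(Y_0,D(j,a,b))$ vanishes for $0<i<d-1$ and all $j\in\Z$, because the only class of weight $0$ which occurs is trivial. So $X_o$ is Cohen--Macaulay.
\end{proof}

\begin{pro}\label{pro:versal}
For $\ell\gg0$ the Kodaira--Spencer map $T_oT\to T^1_{X_o}$ is surjective.
\end{pro}

\begin{proof}
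Set $X^\circ=X_o\setminus\{x_o\}$ and $Z^\circ=\widetilde Z_{u_0}\setminus\{z=0\}$. Since $X_o$ is normal, the restriction $T^1_{X_o}\to H^1(X^\circ,\Theta_{X^\circ})$ is injective \cite{Sch71}. The space $T^1_{X_o}$ has finite dimension. It is therefore enough to show that each element of $H^1(X^\circ,\Theta_{X^\circ})$ comes from $T_oT$ for some $\ell$.

\medskip

\emph{Step 1.} The projection $\pi\colon X^\circ\to Y_0$ is affine, and $\pi_*\OO$ is the direct sum of the $D(j,a,b)$ with $j\in\Z$ and $(a,b)\in I$. By (b) we get
$$H^1(X^\circ,\pi^*\Theta_{Y_0})=H^1(Y_0,\Theta_{Y_0})=H^1(S_0,\Theta_{S_0}).$$
The relative tangent bundle of $Z^\circ$ over $Y_0$ is $M_1\oplus M_2\oplus\OO$. Its first cohomology on $X^\circ$ is the direct sum of the $H^1$ of the classes
$$D(j,a-1,b),\qquad D(j,a,b-1),\qquad D(j,a,b).$$
As $3a+2b$ is injective modulo $6$ on $I$, those of weight $0$ are equal to $D(0,0,0)$. So all these groups vanish, and $H^1(X^\circ,\Theta_{Z^\circ}|_{X^\circ})$ injects into $H^1(S_0,\Theta_{S_0})$. The normal sequence of $X^\circ\subseteq Z^\circ$ now gives an exact sequence
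$$H^0(X^\circ,2M_1\oplus3M_2)\overset{\partial}{\longrightarrow}H^1(X^\circ,\Theta_{X^\circ})\overset{d\pi}{\longrightarrow}H^1(S_0,\Theta_{S_0}).$$
The map $d\pi$ sends the Kodaira--Spencer class of a vector of $T_oT$ to that of its image in $T_{u_0}U$. These classes fill $H^1(S_0,\Theta_{S_0})$. It remains to treat the image of $\partial$.

\medskip

\emph{Step 2.} Up to sign, $\partial(\varphi_1,\varphi_2)$ is the class of the first order deformation obtained by adding $\varphi_i$ to $F_i$. Each $\varphi_i$ is a finite sum of terms $s\,z^jy_1^ay_2^b$ with $j\in\Z$ and $(a,b)\in I$, where $s$ is a section of a class of weight $6+6j-3a-2b$.

If $j<0$ this weight is negative, except for $(j,a,b)=(-1,0,0)$. In that case the class is $G\pm R$, which has no sections by \eqref{eq:GR}. So only $j\geq0$ occurs.

At the point $o$ we have $\partial_{y_1}(F_1,F_2)=(2y_1,0)$ and $\partial_{y_2}(F_1,F_2)=(0,3y_2^2)$. Hence the terms of $\varphi_1$ with $a=1$ and the terms of $\varphi_2$ with $b=2$ come from sections of $\Theta_{Z^\circ}|_{X^\circ}$, and $\partial$ kills them. All the remaining terms occur in Construction \ref{const} once $\ell$ is large.
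\end{proof}

We fix such an $\ell$.

\section{Poles of sections of the normal bundle}\label{Norm}

In this section $t\in T$ lies over $u\in U$, and we replace $\widetilde X_t$ by its base change to the local ring of $x_t$. On it we have $\OO(V_t)=-A$. We set
\begin{equation}\label{eq:tau}
\tau=\frac{G\cdot P}{A\cdot P}=\frac1k\Big(3-\frac1{\lambda-1}\Big)>0,
\end{equation}
where the second equality follows from \eqref{eq:P}.

\begin{lem}\label{lem:normal}
The normal bundle of $X_t^\circ$ in $\C^N$ extends to a quotient bundle $\NN_t$ of $\OO^N_{\widetilde X_t}$, which varies algebraically with $t$. There is an exact sequence of vector bundles
$$0\longrightarrow(G+R)\oplus(G-R)\longrightarrow\NN_t\longrightarrow\QQ\longrightarrow0,$$
and $\QQ$ has a filtration whose graded pieces are subbundles of direct sums of copies of $B$.
\end{lem}

\begin{proof}
Let $\widehat\Theta\subseteq\OO^N_{Z_u}$ be the bundle of affine tangent spaces of $Z_u\subseteq\PP^{N-1}$, and set $\QQ=\OO^N/\widehat\Theta$. Locally the map $\widetilde Z_u\to\C^N$ has the form $(z,q)\mapsto z\,v(q)$, where $v$ lifts the embedding of $Z_u$. Its differential sends $z\partial_z$ to $zv$ and $\partial_q$ to $z\,\partial_qv$. So it induces an isomorphism
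$$\Theta_{\widetilde Z_u}(-\log\{z=0\})\otimes(-A)\cong\widehat\Theta .$$
The subvariety $\widetilde X_t$ is transversal to $\{z=0\}$. Hence $(dF_1,dF_2)$ gives a surjection
$$\widehat\Theta|_{\widetilde X_t}\longrightarrow(2M_1-A)\oplus(3M_2-A)=(G+R)\oplus(G-R).$$
Outside $V_t$ its kernel is the tangent bundle of $X_t^\circ$. We define $\NN_t$ as the quotient of $\OO^N$ by this kernel, which gives the exact sequence. The construction can be carried out over $T$.

The fibre of $\QQ^\vee$ at a point of $Z_u$ consists of the elements of $\Lambda$ which vanish there to order $2$. Write $\Lambda=\Lambda_0\oplus\Lambda_1\oplus\Lambda_2$ according to the value of $a+b$. Then $\QQ^\vee\cap\Lambda_0=\KK_2(A)$. An element $s_0+s_1y_1+s_2y_2$ vanishes to order $2$ at a point over $p\in Y_u$ if and only if $s_1(p)=s_2(p)=0$ and the $1$-jet of $s_0$ at $p$ has a value determined by $s_1$, $s_2$ and the point. Every such jet is attained, since $A$ is very ample. Moreover $\Lambda_0\oplus\Lambda_1$ already generates the $1$-jets of $A$ on $Z_u$. So $\QQ^\vee$ has a filtration with graded pieces
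$$\KK_2(A),\qquad\KK_1(A-M_1)\oplus\KK_1(A-M_2),\qquad\Lambda_2\otimes\OO .$$
By (c) each piece becomes globally generated after twisting by $B$. We conclude by dualising.
\end{proof}

\begin{pro}\label{pro:threshold}
Let $\EE$ be either $\NN_t$ or $\NN_t\oplus\OO$.
\begin{enumerate}
\item If $P$ is nef on $S_u$, then $\delta(n,\infty)=\delta(n,\lfloor\tau n\rfloor)$ for all $n$.
\item If some $\beta_i$ is effective on $S_u$, then there are $n_0>0$ and $j_0>\tau n_0$ such that $(\Sym^{n_0}\EE)(j_0V_t)$ has a section which is non-zero on $V_t$.
\end{enumerate}
\end{pro}

\begin{proof}
For (1), assume that $\delta(n,j)>\delta(n,j-1)$. Then $(\Sym^n\EE)\otimes(-jA)$ has a non-zero section on $V_t$. The bundle $\OO$ is also a subbundle of a sum of copies of $B$. So Lemma \ref{lem:normal} gives a filtration of $\Sym^n\EE$ whose graded pieces are subbundles of sums of line bundles
$$a_1(G+R)+a_2(G-R)+bB,\qquad a_1,a_2,b\geq0,\quad a_1+a_2+b=n.$$
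One of these line bundles, twisted by $-jA$, has a non-zero section on $V_t$. The map $V_t\to Y_u$ is finite of degree $6$ and $V_t$ is irreducible. Taking the norm, we see that six times this twisted class is effective on $Y_u$. We intersect it with $P$. By \eqref{eq:GR} and (a) we get
$$j\,A\cdot P\leq(a_1+a_2)\,G\cdot P+b\,B\cdot P\leq n\,G\cdot P,$$
that is, $j\leq\tau n$.

For (2), set $e_i=c_{i+1}-c_i$, $n_0=2ke_i$ and $j_0=2(3e_i-c_i)$. Since $c_{i+1}>\lambda c_i$, we have $c_i/e_i<1/(\lambda-1)$. Hence $j_0>\tau n_0$ by \eqref{eq:tau}. The class
$$n_0G-j_0A=12mk\big(e_iG_0-(3e_i-c_i)A_0\big)=12mk\,(\beta_i+c_{i+1}h)$$
has a non-zero section on $Y_u$, whose pullback to $\widetilde X_t$ is non-zero on $V_t$. By Lemma \ref{lem:normal} the line bundle $n_0G=\frac{n_0}2(G+R)+\frac{n_0}2(G-R)$ is a subbundle of $\Sym^{n_0}\EE$. This gives the required section.
\end{proof}

\section{Proof of the main results}\label{Main}

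\begin{proof}[Proof of Theorem \ref{thm:A}]
We take $X=(X_o,x_o)$. By Lemma \ref{lem:ordinary} it is a normal Cohen--Macaulay isolated singularity of dimension $d$.

\medskip

\emph{Step 1.} We study the function $\eps(t)=\eps(J(X_t))$ on $T$. Lemma \ref{lem:poles} applies to $M=J(X_t)$ and $\EE=\NN_t$, and we add the index $t$ to Notation \ref{nt:delta}. Parts (1) and (2) of the lemma give
\begin{equation}\label{eq:main}
\eps(t)=\limsup_{n\to\infty}\frac{r!}{n^r}\Big(\eta_t(n,\lfloor\tau n\rfloor)+\delta_t(n,\infty)-\delta_t(n,\lfloor\tau n\rfloor)\Big).
\end{equation}
The schemes $jV_t$ form a proper flat family over $T$, so $t\mapsto\eta_t(n,\lfloor\tau n\rfloor)$ is upper semicontinuous. Let $\eta(n)$ be its minimum and set
$$\eps_0=\limsup_{n\to\infty}\frac{r!}{n^r}\,\eta(n).$$
This number is finite, because $\eta_t(n,j)\leq j\,h^0(V_t,\Sym^n\NN_t)=j\cdot O(n^{r-1})$.

For very general $t$ we have $\eta_t(n,\lfloor\tau n\rfloor)=\eta(n)$ for all $n$, and $P$ is nef by Lemma \ref{lem:nef}. Then $\eps(t)=\eps_0$ by \eqref{eq:main} and Proposition \ref{pro:threshold}(1).

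Let $T_i\subseteq T$ be the preimage of the hypersurface $\Sigma_i$ of Proposition \ref{pro:walls}. For $t\in T_i$, Proposition \ref{pro:threshold}(2) and Lemma \ref{lem:poles}(3) give $c>0$ such that the bracket in \eqref{eq:main} is at least $\eta(n)+cn^r$ for all $n\gg0$. Hence $\eps(t)>\eps_0$.

The $T_i$ are pairwise distinct irreducible hypersurfaces through $o$. Their germs at $o$ have no common branch, so no proper analytic germ contains all of them.

\medskip

\emph{Step 2.} The germ of $\mathcal X\to T$ at $x_o$ is induced by a map $\varphi\colon(T,o)\to(W,0)$. The germ $W$ embeds in its tangent space $T^1_{X_o}$, and $T$ is smooth. By Proposition \ref{pro:versal}, it follows that $W$ is smooth and that $\varphi$ is a submersion.

The family of the $\widetilde X_t$ is smooth over $T$ along $V_o$ and proper over $\mathcal X$. So in a small neighbourhood of $x_o$ the point $x_t$ is the only singular point of $X_t$. Thus the fibres $X_w$ have one singular point, and $\eps(t)=\eps(J(X_{\varphi(t)}))$ for $t$ near $o$.

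Very general points are dense in $T$ for the Euclidean topology, which proves (1). The preimage under $\varphi$ of a proper analytic germ is a proper analytic germ, so (2) follows from Step 1.

\medskip

\emph{Step 3.} Let $f_t$ be a function on $(X_t,x_t)$ whose linear part defines a hyperplane transversal to $V_t$. Then $df_t$ does not vanish on any affine tangent space of $V_t$, so $\OO^N\to\NN_t\oplus\OO$ is surjective on $\widetilde X_t$. Hence Lemma \ref{lem:poles} applies to $M=J(X_t,f_t)$ and $\EE=\NN_t\oplus\OO$. The numbers $\delta_t$ and $\eta_t$ do not depend on $f_t$, and Proposition \ref{pro:threshold} covers this bundle. Steps 1 and 2 therefore apply without change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $S_s$ be the blow-up of the ten points. We set $E'=E_1+E_2+E_3$, $E''=E_4+\dots+E_{10}$ and, for a real number $x$,
$$L_x=xH-E'-2E''.$$
By \cite[Lemma 3.2]{CH03}, a product $J_1\cdots J_q$ of ideals generated by linear forms is the intersection of the ideals $(\sum_{i\in\mathcal A}J_i)^{|\mathcal A|}$, over the non-empty subsets $\mathcal A$ of $\{1,\dots,q\}$. Therefore
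$$I_s^n=\bigcap_{i\leq3}\pp_i^n\cap\bigcap_{i\geq4}\pp_i^{2n}\cap\mm^{17n},$$
and the length of $H^0_\mm(\OO/I_s^n)$ is $\sum_{j<17n}h^0(S_s,nL_{j/n})$. The terms of this sum increase with $j$. Comparing with Riemann sums and using the continuity of the volume, we get
\begin{equation}\label{eq:int}
\eps(I_s)=3\int_0^{17}\vol(S_s,L_x)\,dx .
\end{equation}

For $x\leq17/3$ write $L_x=P_x+(17-3x)C$, where $C\in|-K|$ is the strict transform of the cubic. Then
$$P_x\cdot C=0,\qquad P_x\cdot H=10x-51,\qquad P_x^2=10x^2-102x+258 .$$
The larger root of the last polynomial is $x_\infty=(51+\sqrt{21})/10<17/3$. Since $C^2=-1$, we have $\vol(L_x)=P_x^2$ whenever $P_x$ is nef.

Let $s$ be such that all ten points are linearly independent. By Lemma \ref{lem:cubic} the class $P_x$ is nef for $x_\infty\leq x\leq17/3$, and then $L_x$ is nef for $x\geq17/3$. So $\vol(L_x)$ is the function $v(x)$ equal to $0$ for $x\leq x_\infty$, to $P_x^2$ on $[x_\infty,17/3]$, and to $L_x^2$ for $x\geq17/3$. Put $\eps_\infty=3\int_0^{17}v(x)\,dx$.

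Now let $k_0=0$, $k_1=1$ and $k_{i+1}=5k_i-k_{i-1}$. For $i\geq1$ we set
$$\gamma_i=(8k_i+k_{i-1})H-(k_i+k_{i-1})E'-3k_iE''.$$
Then $\gamma_i\cdot K=0$ and $\gamma_i^2=-2(k_i^2-5k_ik_{i-1}+k_{i-1}^2)=-2$. Moreover $P_x\cdot\gamma_i$ has the sign of $x-x_i$, where
$$x_i=3+\frac{21}{8+k_{i-1}/k_i}.$$
The ratio $k_{i-1}/k_i$ increases to $(5-\sqrt{21})/2$. So $x_i$ decreases strictly from $45/8<17/3$ to $x_\infty$.

Choose $s_i\in C$ such that $\rho(\gamma_i)=0$. The other nine points are independent and $\gamma_i$ is primitive, so $\ker\rho=\Z\gamma_i$. In particular the ten points are distinct. By Lemma \ref{lem:cubic}, on $S_{s_i}$ the class $\gamma_i$ is effective and $P_x$ is nef for $x_i\leq x\leq17/3$. Hence $\vol(S_{s_i},L_x)=v(x)$ for $x\geq x_i$. For $x\leq x_i$, Riemann--Roch applied to $P_x$ and the monotonicity of the volume give
$$v(x)\leq\vol(S_{s_i},L_x)\leq v(x_i).$$

The classes $P_{x_\infty}$, $P_{17/3}$ and $\gamma_i$ lie in the plane $K^\perp\cap\langle H,E',E''\rangle$. Write $P_{x_\infty}=a\gamma_i+bP_{17/3}$. Intersecting with $P_{x_\infty}$ shows that $a$ and $b$ are non-zero and have the same sign, and intersecting with $H$ shows that they are positive. So $P_{x_\infty}$ is big on $S_{s_i}$, and $\vol(S_{s_i},L_{x_\infty})>0=v(x_\infty)$. By \eqref{eq:int} we conclude that
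$$\eps_\infty<\eps(I_{s_i})\leq\eps_\infty+17\,v(x_i).$$
Since $v(x_i)$ tends to $0$, the numbers $\eps(I_{s_i})$ take infinitely many values.
\end{proof}

\end{document}
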